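# Quantum trajectories with finitely many states

Claude

*Autonomous unpublished manuscript*

### A threshold in the number of jump operators

**Abstract.** Every Lindblad master equation is an average over pure-state quantum trajectories. We ask when the environment can be monitored so that these trajectories visit only finitely many states. Karasik and Wiseman proved that this is possible for a qubit, and conjectured it in every dimension. We show that, for $D\ge3$ levels and $L\geq1$ jump operators, it is possible for almost every master equation if and only if $L\ge D-1$. Below this threshold it fails on open sets of models, and a driven three-level atom gives an explicit counterexample. Above the threshold, the number of states is not bounded by any function of $D$: it grows at least linearly with the ratio of the Hamiltonian to the damping. Finally, we prove that almost every Liouvillian requires at least $(D-1)^2+1$ states, as conjectured, and that this value is attained on an open set.

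**Contents.** 1 Introduction · 2 Theoretical framework · 3 Many jump operators · 4 Few jump operators · 5 The size of the memory · A Genericity of the hypotheses

## 1 Introduction

A Markovian environment acts on a quantum system as a continuous measurement. Discarding the outcomes gives the Lindblad master equation, while recording them gives a stochastic pure state, or quantum trajectory [1, 2]. This correspondence is the central statement of the introduction to open systems by Minganti and Biella [3], who derive the counting and homodyne trajectories. Both generally visit a continuum of states. Here we determine when the correspondence holds in a much stronger form, in which *the trajectory is a classical Markov chain on finitely many pure states*.

### 1.1 The main ingredients

Consider first a qubit with $\hat H=\omega\hat\sigma_z/2$, subject to gain and loss. After the first detector click it hops between $|\uparrow\rangle$ and $|\downarrow\rangle$, and one classical bit stores its exact state. A coherent drive spoils this picture, because the state now moves between clicks. The observer can, however, mix the output with a local oscillator, $\hat\Gamma\to\hat\Gamma+\beta$, and change $\beta$ after each click. A suitable choice freezes the motion between clicks without altering the master equation [4].

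For a system with $D$ levels, a *model* is a Hamiltonian $\hat H$ together with $L\ge1$ jump operators $\hat\Gamma=(\hat\Gamma_1,\dots,\hat\Gamma_L)$. Its Liouvillian is

$$
\mathcal L\hat\rho=-i[\hat H,\hat\rho]+\mathcal D\hat\rho
=\hat G\hat\rho+\hat\rho\,\hat G^\dagger+\sum_{\mu=1}^L\hat\Gamma_\mu\hat\rho\,\hat\Gamma_\mu^\dagger,
\qquad
\hat G=-i\hat H-\frac12\sum_\mu\hat\Gamma_\mu^\dagger\hat\Gamma_\mu .
\tag{1}
$$

A nonempty finite set of pure states $\hat P_k=|\psi_k\rangle\langle\psi_k|$ is a *finite physically realizable ensemble*, or simply a *finite ensemble*, if there are rates $\kappa_{jk}\ge0$ such that [5]

$$
\mathcal L\hat P_k=\sum_j\kappa_{jk}\,(\hat P_j-\hat P_k)\qquad\text{for every }k .
\tag{2}
$$

We denote by $K(\hat H,\hat\Gamma)$ the smallest size of a finite ensemble, with $K=\infty$ if there is none.

### 1.2 Why finite trajectories?

The number $K$ counts the memory states needed to follow an open system exactly. For a classical $D$-state system, $D$ memory states suffice.

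Karasik and Wiseman proved that two states suffice for an ergodic qubit [6, 7]. From a count of parameters, they argued that every ergodic master equation should admit a finite ensemble, generically with at least $(D-1)^2+1$ states. Warszawski and Wiseman refined this count [8, 9]. They found symmetric qutrit ensembles numerically, and used computer algebra to exclude ensembles of given small sizes for particular equations. To our knowledge, neither generic existence for $D\ge3$, nor an obstruction valid for all sizes, nor the quadratic lower bound has been proved.

### 1.3 The results

Throughout, $D\ge3$, and "almost every" refers to Lebesgue measure on $(\hat H,\hat\Gamma)$ at fixed $D$ and $L$. Weak damping is described by $\hat H\to\Omega\hat H$ with $\Omega\to\infty$.

**R1 (existence).** *If $L\ge D-1$, almost every model has $K<\infty$.*

**R2 (nonexistence).** *If $L\le D-2$, then for almost every model there are a neighbourhood and a number $\Omega_0$ such that $K(\Omega\hat H',\hat\Gamma')=\infty$ for all $(\hat H',\hat\Gamma')$ in that neighbourhood and all $\Omega\ge\Omega_0$. If $D\ge2L+2$, almost every model has $K=\infty$, with no assumption on the damping.*

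**R3 (growth).** *For every $L$ and almost every model,*

$$
\liminf_{\Omega\to\infty}\frac{K(\Omega\hat H,\hat\Gamma)}{\Omega}\ \ge\ \pi\min_{a\ne b}\frac{|E_a-E_b|}{\gamma_{ab}}>0,
\tag{3}
$$

*where $\hat H|a\rangle=E_a|a\rangle$ and $\gamma_{ab}=-\mathrm{Re}\,\langle a|\mathcal D(|a\rangle\langle b|)|b\rangle$. If $L\ge2D-2$, almost every model has $K=O(\Omega^2)$. If $L\ge D^2-1$, a nonempty open set of models has $K=O(\Omega)$.*

**R4 (minimum size).** *If $L\ge D^2-1$, so that all Liouvillians are allowed, almost every model has $K\ge(D-1)^2+1$. Equality holds on a nonempty open set.*

Together, R1 and R2 show that finite trajectories exist for almost every model exactly when $L\ge D-1$.

## 2 Theoretical framework

We write $\psi$ for $|\psi\rangle$ when convenient, and set $\hat P=|\psi\rangle\langle\psi|$ and $\hat Q=\mathbb 1-\hat P$ for a unit vector. Norms of operators are Hilbert–Schmidt norms.

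### 2.1 Finite ensembles and their measurement

If a trajectory is a Markov chain on finitely many pure states, averaging one time step gives Eq. (2). We recall why the converse holds [5, 6].

Fix $k$ and put $\psi=\psi_k$. Multiplying Eq. (2) by $\hat Q$ on both sides gives

$$
\hat A(\hat P):=\sum_\mu\hat Q\hat\Gamma_\mu\hat P\hat\Gamma_\mu^\dagger\hat Q=\sum_j\kappa_{jk}\,\hat Q\hat P_j\hat Q .
\tag{4}
$$

Here $\hat A$ is the transition rate operator of Ref. [10]. Two rank-one decompositions of a positive operator, padded with zero vectors, are related by a unitary matrix [11]. Hence

$$
\sqrt{\kappa_{jk}}\,\hat Q\psi_j=\sum_\mu S_{j\mu}\hat Q\hat\Gamma_\mu\psi,\qquad S^\dagger S=\mathbb 1 .
$$

We can therefore choose numbers $\beta_j$ such that $\hat\Gamma_j'=\sum_\mu S_{j\mu}\hat\Gamma_\mu+\beta_j$ sends $\psi$ to $\sqrt{\kappa_{jk}}\,\psi_j$. When $\mathcal L$ is rewritten with these jump operators, Eq. (2) gives $\hat G'\psi\propto\psi$ for the new no-jump generator. With this detector setting, the state is stationary until a click sends it to some $\psi_j$.

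### 2.2 Where can a jump land?

Define

$$
V(\psi)=\mathrm{span}\{\psi,\hat\Gamma_1\psi,\dots,\hat\Gamma_L\psi\},
$$

and call $\psi_j$ a *successor* of $\psi_k$ if $\kappa_{jk}>0$. Every finite ensemble satisfies

$$
V(\psi_k)=\mathrm{span}\{\psi_k\text{ and its successors}\},\qquad \hat G\psi_k\in V(\psi_k).
\tag{5}
$$

The first statement follows by comparing the ranges of the two sides of Eq. (4). For the second, apply Eq. (2) to $\psi_k$ and project onto $V(\psi_k)^\perp$. The only term that can survive is the projection of $\hat G\psi_k$, which must then vanish. The case of cyclic jumps with $L=1$ appears in Ref. [6], and related rank restrictions enter the count of Ref. [9].

A model is *irreducible* if $\hat G$ and the $\hat\Gamma_\mu$ have no common invariant subspace other than $0$ and $\mathbb C^D$. Such a model has a unique steady state, which has full rank. Indeed, if $\mathcal L\hat\rho=0$ and $\hat R$ projects onto $\ker\hat\rho$, then $\hat R(\mathcal L\hat\rho)\hat R=0$ gives $\hat R\hat\Gamma_\mu\hat\rho=0$, and $\hat R\mathcal L\hat\rho=0$ then gives $\hat R\hat G\hat\rho=0$. The support of $\hat\rho$ is thus invariant. Uniqueness follows because the line through two steady states would contain a singular one.

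#### 2.2.1 An atom that cannot be tracked

Consider the V-shaped atom used to observe quantum jumps by electron shelving [12]:

$$
\hat H=\sum_{\mu=1,2}\Big[f_\mu\big(|0\rangle\langle\mu|+|\mu\rangle\langle0|\big)+\delta_\mu|\mu\rangle\langle\mu|\Big],
\qquad \hat\Gamma_\mu=\sqrt{\gamma_\mu}\,|0\rangle\langle\mu| .
$$

We take real $f_1,f_2\neq0$, arbitrary detunings $\delta_\mu$, and $\gamma_1>\gamma_2\ge0$.

This model is irreducible. An invariant subspace not annihilated by $\hat\Gamma_1$ contains $|0\rangle$, $\hat G|0\rangle$ and $\hat G^2|0\rangle$, which are independent because $\gamma_1\ne\gamma_2$. An invariant subspace annihilated by $\hat\Gamma_1$ is orthogonal to $|1\rangle$. Invariance under $\hat G$ then makes it orthogonal to $|0\rangle$, and in turn to $|2\rangle$.

Suppose a finite ensemble exists, and take a two-dimensional subspace containing $|0\rangle$ and one member of the ensemble. This plane is invariant under both jump operators. By Eq. (5), the successors of any member in the plane also lie in it. Again by Eq. (5), the members in the plane span a subspace invariant under $\hat G$ and the $\hat\Gamma_\mu$. This contradicts irreducibility.

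Thus *this ergodic qutrit has $K=\infty$*. The example also shows that "almost every" cannot be replaced by "every" in R1.

### 2.3 Cones and generic properties

Let $\mathrm{cone}\,\mathsf F$ denote the set of finite nonnegative combinations of elements of $\mathsf F$. Since $\mathcal L\hat P$ is traceless, a nonempty finite set $\mathsf F$ of pure states satisfies Eq. (2) if and only if

$$
\mathcal L\hat P\in\mathrm{cone}\,\mathsf F+\mathbb R\hat P\qquad\text{for all }\hat P\in\mathsf F .
\tag{6}
$$

We will use three elementary properties. Interiors of cones are taken in the space of Hermitian matrices.

**P1.** *A compact set in the interior of $\mathrm{cone}\,\mathsf S$ lies in the interior of $\mathrm{cone}\,\mathsf F$ for some finite $\mathsf F\subset\mathsf S$.* To see this, cover it by the interiors of finitely many simplices contained in $\mathrm{cone}\,\mathsf S$, and expand their vertices.

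**P2.** *If $s$ ranges over a dense set of vectors, the cone generated by the matrices $ss^\dagger$ contains every positive definite matrix.* Indeed, a convex set in finite dimension contains the interior of its closure.

**P3.** *A nonzero complex polynomial in the entries of $(\hat G,\hat\Gamma)$ is nonzero for almost every model.* For almost every $\hat\Gamma$, it is a nonzero polynomial in $\hat G$. As $\hat H$ varies, $\hat G$ runs over a translate of the anti-Hermitian matrices. These form a real form of the space of all matrices, so the polynomial is nonzero for almost every $\hat H$.

In particular, almost every model is irreducible. A subspace of dimension $0<m<D$ has $m(D-m)$ complex parameters, while its invariance imposes $(L+1)m(D-m)$ independent linear conditions on $(\hat G,\hat\Gamma)$.

## 3 Many jump operators

Call $\psi$ *spanning* if $V(\psi)=\mathbb C^D$, which requires $L\ge D-1$. Let $\mathsf U$ be the open set of spanning pure states and $\mathsf Z$ its complement. We construct a finite ensemble under two hypotheses.

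**H1.** For every $\psi\ne0$, the space $V(\psi)$ contains a spanning vector.

**H2.** $\hat G$ has a simple eigenvalue whose real part exceeds that of all the others, and its eigenvector $\psi_*$ is spanning.

Appendix A shows that both hold for almost every model with $L\ge D-1$. The construction therefore proves R1.

The difficulty is the set $\mathsf Z$, on which Eq. (5) generally fails. We must keep the trajectory uniformly away from it, both at the jumps and between them.

### 3.1 Local oscillators as controls

For $u\in\mathbb C^L$, put $\hat G_u=\hat G-\sum_\mu u_\mu^*\hat\Gamma_\mu$ and

$$
v_u(\hat P)=\hat Q\hat G_u\hat P+\hat P\hat G_u^\dagger\hat Q,
\qquad
\mathcal J_u\hat P=\hat P+\sum_\mu(\hat\Gamma_\mu+u_\mu)\hat P(\hat\Gamma_\mu+u_\mu)^\dagger .
$$

Expanding the products gives

$$
\mathcal L\hat P\in v_u(\hat P)+\mathcal J_u\hat P+\mathbb R\hat P .
\tag{7}
$$

The tangent vector $v_u(\hat P)$ is the velocity of the normalized no-jump evolution.

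For $\hat P\in\mathsf U$, the real-linear map $u\mapsto v_u(\hat P)-v_0(\hat P)$ is onto the tangent space of the pure states. Its pseudoinverse is continuous on $\mathsf U$. This gives the following property.

**P4.** *On each compact subset of $\mathsf U$ there is $\eta>0$ such that every tangent vector within $\eta$ of $v_0(\hat P)$ equals $v_u(\hat P)$ for some $|u|\le1$.*

### 3.2 A compact set of landing states

We first find a compact set $\mathsf S\subset\mathsf U$ such that

$$
\mathcal J_u\hat P\in\mathrm{int}\,\mathrm{cone}\,\mathsf S
\qquad\text{for all }\hat P\in\mathsf U,\ |u|\le1 .
\tag{8}
$$

It is essential that a single $\mathsf S$ works however close $\hat P$ is to $\mathsf Z$.

Define $M_\psi:\mathbb C^{L+1}\to\mathbb C^D$ by $M_\psi s=s_0\psi+\sum_\mu s_\mu\hat\Gamma_\mu\psi$. With $e_0,\dots,e_L$ the standard basis,

$$
\mathcal J_u\hat P=M_\psi C_uM_\psi^\dagger,
\qquad
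C_u=e_0e_0^\dagger+\sum_\mu(e_\mu+u_\mu e_0)(e_\mu+u_\mu e_0)^\dagger .
$$

The matrices $C_u$ with $|u|\le1$ are positive definite, form a compact set, and do not depend on $\psi$.

Fix any unit vector $\psi$, spanning or not. By H1, the vectors $s$ for which $M_\psi s$ is spanning form the complement of a proper algebraic set, and so are dense. By P1 and P2, finitely many of them generate, through the matrices $ss^\dagger$, a cone containing all the $C_u$ in its interior. For these finitely many $s$, the vector $M_{\psi'}s$ remains spanning for all $\psi'$ in a compact neighbourhood of $\psi$.

Cover the unit sphere by finitely many such neighbourhoods, and let $\mathsf S$ consist of all the resulting normalized states $M_{\psi'}s$. This is a compact subset of $\mathsf U$. If $\psi'$ is spanning, the linear map $C\mapsto M_{\psi'}CM_{\psi'}^\dagger$ is onto the Hermitian matrices, and hence is open. This proves Eq. (8).

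### 3.3 Guiding the state between jumps

A *guided path* is a continuous, piecewise smooth path in $\mathsf U$ of finite duration with two properties:

1. Before the final time, its right derivative is always $v_u$ for some $|u|\le1$.
2. At its endpoint, $v_u=0$ for some $|u|\le1$.

We claim that *there is a compact $\mathsf T\subset\mathsf U$ such that every point of $\mathsf S$ starts a guided path contained in $\mathsf T$.*

First, the starting points of guided paths are dense. The set $\mathsf Z$ is a proper complex subvariety, so it is a finite union of manifolds of real codimension at least two. The states whose orbit $e^{t\hat G}\psi$ ever meets $\mathsf Z$ form a smooth image of $\mathbb R\times\mathsf Z$, which has measure zero. By H2, every orbit starting outside a fixed hyperplane converges to the ray of $\psi_*$. Almost every orbit therefore stays in $\mathsf U$ and approaches $\psi_*$. There $v_0$ tends to zero, so P4 allows the path to end after a finite time.

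Next, fix $x\in\mathsf S$ and a closed coordinate ball in $\mathsf U$ centred at $x$. Take $\eta$ from P4, measured in these coordinates. Shrink the ball until $|v_0(y)-v_0(x)|<\eta/2$ throughout it, and choose $\tau>0$ with $x+\tau v_0(x)$ in its interior. By density, some point $x'$ of the ball, within $\tau\eta/4$ of $x+\tau v_0(x)$, starts a guided path.

Let $y$ be any point of the ball within $\tau\eta/4$ of $x$. The straight segment from $y$ to $x'$, traversed in time $\tau$, has velocity within $\eta/2$ of $v_0(x)$. This velocity is within $\eta$ of $v_0$ at every point of the segment. By P4, the segment followed by the path from $x'$ is guided.

All these paths lie in one compact subset of $\mathsf U$, namely the ball together with the path from $x'$. A finite cover of $\mathsf S$ proves the claim.

### 3.4 From paths to finitely many states

The set $\{\mathcal J_u\hat P:\hat P\in\mathsf T,\ |u|\le1\}$ is compact. By Eq. (8) and P1, there are a finite $\mathsf F_0\subset\mathsf S$ and $\epsilon>0$ such that its $\epsilon$-neighbourhood lies in $\mathrm{cone}\,\mathsf F_0$.

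From each point of $\mathsf F_0$, take a guided path in $\mathsf T$. Sample it with time steps $h_i\le h$, including its endpoints and corners. Let $\mathsf F\supset\mathsf F_0$ be the finite set of all samples. Consecutive samples satisfy

$$
\hat P_{i+1}=\hat P_i+h_i\,v_u(\hat P_i)+O(h_i^2)
$$

for some $|u|\le1$. The error constant is uniform because there are finitely many smooth pieces. Equation (7) becomes

$$
\mathcal L\hat P_i\in h_i^{-1}\hat P_{i+1}+\big[\mathcal J_u\hat P_i+O(h)\big]+\mathbb R\hat P_i .
\tag{9}
$$

For small $h$, the bracket belongs to $\mathrm{cone}\,\mathsf F_0$. At the last point of each path we choose $u$ with $v_u=0$ and use Eq. (7) directly. Thus $\mathsf F$ satisfies Eq. (6), which proves R1.

The resulting ensemble is exact: the discretization error is absorbed into the rates of the jumps to $\mathsf F_0$.

## 4 Few jump operators

At weak damping, one might expect a finite trajectory to stay near the energy eigenstates. We first show that this is generically impossible. We then show that, for $L\le D-2$, it is the only possibility that Eq. (5) leaves.

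We use the following conditions on the eigenvalues $E_a$ and eigenvectors $|a\rangle$ of $\hat H$.

**W1.** The $E_a$ are linearly independent over the rationals.

**W2.** For each $a$ there are distinct $b,c\ne a$ with $\sum_\mu\langle b|\hat\Gamma_\mu|a\rangle\langle a|\hat\Gamma_\mu^\dagger|c\rangle\ne0$.

**W3.** For all $a\ne b$, the vectors $|a\rangle,|b\rangle,\hat\Gamma_1|a\rangle,\dots,\hat\Gamma_L|a\rangle$ are linearly independent.

W1 holds for almost every $\hat H$. Given such an $\hat H$, W2 holds for almost every $\hat\Gamma$ because $D\ge3$. So does W3 when $L\le D-2$.

### 4.1 Coherence survives weak damping

Take any finite ensemble of $\mathcal L=-i\Omega[\hat H,\cdot\,]+\mathcal D$, with $L$ arbitrary. Let $\mathbb E$ denote the average over $k$ in a stationary distribution of its Markov chain. We write $\hat P=\hat P_k$, $\hat\Delta_j=\hat P_j-\hat P$, and $g=\sum_\mu\|\hat\Gamma_\mu\|^2$.

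For projectors, $\hat\Delta_j^2=\hat\Delta_j-\{\hat P,\hat\Delta_j\}$. Moreover, the linear map $\hat X\mapsto\hat X-\{\hat P,\hat X\}$ annihilates $[\hat H,\hat P]$. Applying this map to Eq. (2) gives an identity that does not contain $\Omega$:

$$
\sum_j\kappa_{jk}\hat\Delta_j^2=\hat B(\hat P):=\hat A(\hat P)+\mathrm{Tr}[\hat A(\hat P)]\,\hat P .
$$

Taking the trace,

$$
\sum_j\kappa_{jk}\|\hat\Delta_j\|^2\le2g .
\tag{10}
$$

Let the subscripts d and o denote the diagonal and off-diagonal parts in the energy basis. From $\hat\Delta^2-\hat\Delta_{\rm d}^2=\hat\Delta\hat\Delta_{\rm o}+\hat\Delta_{\rm o}\hat\Delta_{\rm d}$ we get $\|(\hat\Delta^2)_{\rm o}\|\le2\|\hat\Delta\|\,\|\hat\Delta_{\rm o}\|$. The Cauchy–Schwarz inequality and Eq. (10) then give

$$
\|\hat B(\hat P)_{\rm o}\|^2\le8g\sum_j\kappa_{jk}\|\hat\Delta_{j,\rm o}\|^2 .
$$

Stationarity of the average of $\|\hat P_{\rm o}\|^2$ under the chain reads

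$$
0=2\,\mathbb E\,\mathrm{Tr}[\hat P_{\rm o}\,\mathcal L\hat P]+\mathbb E\sum_j\kappa_{jk}\|\hat\Delta_{j,\rm o}\|^2 .
$$

The Hamiltonian drops out again, since $\mathrm{Tr}(\hat P_{\rm o}[\hat H,\hat P])=0$. Using $\|\mathcal D\hat P\|\le2g$, we conclude that

$$
\mathbb E\,\|\hat B(\hat P)_{\rm o}\|^2\le32g^2\,\mathbb E\,\|\hat P_{\rm o}\| .
\tag{11}
$$

The only pure states with $\hat P_{\rm o}=0$ are the energy eigenstates, and W2 ensures that $\hat B_{\rm o}\ne0$ at each of them. By compactness, $\|\hat B_{\rm o}\|^2+\|\hat P_{\rm o}\|\ge c_0>0$ on all pure states. Hence

$$
\mathbb E\,\|\hat P_{\rm o}\|\ \ge\ c_1:=\frac{c_0}{1+32g^2}.
\tag{12}
$$

The constant $c_1$ depends neither on $\Omega$ nor on the size of the ensemble. If $\hat H$ is nondegenerate, continuity allows us to choose it uniformly in a neighbourhood of $(\hat H,\hat\Gamma)$.

### 4.2 The obstruction at weak damping

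Assume $L\le D-2$ and W1–W3. If the first statement of R2 failed, there would be $(\hat H_n,\hat\Gamma^{(n)})\to(\hat H,\hat\Gamma)$ and $\Omega_n\to\infty$ such that each model $(\Omega_n\hat H_n,\hat\Gamma^{(n)})$ has a finite ensemble. Along a subsequence, their stationary distributions converge weakly to a probability measure $\nu$ on the pure states. This measure has three properties.

1. *It is invariant under the Hamiltonian flow.* For a smooth function $f$ on Hermitian matrices, stationarity, Taylor's formula and Eq. (10) give
$$
0=\mathbb E\sum_j\kappa_{jk}[f(\hat P_j)-f(\hat P)]
=\Omega_n\,\mathbb E\,\mathrm df_{\hat P}(-i[\hat H_n,\hat P])+O(1).
$$
Dividing by $\Omega_n$, we obtain $\int\mathrm df_{\hat P}(-i[\hat H,\hat P])\,\mathrm d\nu=0$ for all $f$, which is the claimed invariance.

2. *Its support contains a state with two nonzero components $\psi_a$ and $\psi_b$ in the energy basis.* This follows from Eq. (12).

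3. *The polynomial $w(\psi)=\psi\wedge\hat H\psi\wedge\hat\Gamma_1\psi\wedge\dots\wedge\hat\Gamma_L\psi$ vanishes on its support.* By Eq. (5), the same expression built from $i\hat G_n/\Omega_n$ and $\hat\Gamma^{(n)}$ vanishes on the $n$th ensemble, where $\hat G_n$ is the no-jump generator of that model. Since $i\hat G_n/\Omega_n\to\hat H$, these expressions converge to $w$ uniformly on the unit sphere.

Expand $w(\psi)=\sum_\alpha w_\alpha\psi^\alpha$ in monomials of the energy components. For the state of property 2, properties 1 and 3 give

$$
0=w(e^{-i\hat Ht}\psi)=\sum_\alpha w_\alpha\,\psi^\alpha\,e^{-it\sum_c\alpha_cE_c}\qquad\text{for all }t .
$$

By W1 the frequencies are distinct, so every $w_\alpha\psi^\alpha$ vanishes. However, the coefficient of $\psi_a^{L+1}\psi_b$ is

$$
(E_b-E_a)\;|a\rangle\wedge|b\rangle\wedge\hat\Gamma_1|a\rangle\wedge\dots\wedge\hat\Gamma_L|a\rangle ,
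$$

which is nonzero by W1 and W3. This contradiction proves the first statement of R2.

### 4.3 The obstruction at arbitrary damping

Let $D\ge2L+2$ and $n=D-1$, and consider an irreducible model with a finite ensemble.

We can select members $\psi_0,\dots,\psi_n$ that form a basis, each after the first being a successor of an earlier one. Indeed, if the procedure stopped sooner, Eq. (5) would make the span of the selected vectors invariant.

Assign one such parent to each of $\psi_1,\dots,\psi_n$. If $\psi_i$ has $r_i$ children, then $\sum_ir_i=n$. Enlarge $V(\psi_i)$, if necessary, to a subspace $V_i$ of dimension $L+1$. It contains $\psi_i$, its children, $\hat G\psi_i$, and all the $\hat\Gamma_\mu\psi_i$.

There are finitely many assignments of parents. For each of them we count complex dimensions, treating $(\hat G,\hat\Gamma)$ as arbitrary matrices.

1. The rays of the basis have $n(n+1)$ parameters.
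2. Given the basis, the spaces $V_i$ have $\sum_i(L-r_i)(n-L)=[(n+1)L-n](n-L)$ parameters.
3. The requirements $\hat G\psi_i,\hat\Gamma_\mu\psi_i\in V_i$ impose $(L+1)(n+1)(n-L)$ linear conditions on $(\hat G,\hat\Gamma)$. They are independent because the $\psi_i$ form a basis.

The admissible matrices therefore lie in an algebraic set of codimension at least

$$
(2n+1)(n-L)-n(n+1).
$$

This is positive, because $n-L\ge(n+1)/2$. Since almost every model is irreducible, P3 completes the proof of R2.

## 5 The size of the memory

### 5.1 A lower bound from the Liouvillian spectrum

We use the theorem of Dmitriev and Dynkin [13] (see also Ref. [14]): *every eigenvalue $\lambda$ of the generator of a continuous-time Markov chain with $K\ge2$ states obeys*

$$
|\mathrm{Im}\,\lambda|\le|\mathrm{Re}\,\lambda|\cot(\pi/K).
\tag{13}
$$

An eigenvalue of $\mathcal L$ need not be an eigenvalue of the chain. For instance, the undriven qubit of Sec. 1.1 is tracked with two states at any frequency. Equation (12) supplies the missing step.

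Assume W1 and W2. For $a\ne b$, the eigenvalue $-i(E_a-E_b)$ of $-i[\hat H,\cdot\,]$ is simple. Perturbation theory in $1/\Omega$ gives linear functionals $\ell_{ab}$ with $\ell_{ab}\circ\mathcal L=\lambda_{ab}\ell_{ab}$ and

$$
\ell_{ab}(\hat P)=\langle a|\hat P|b\rangle+O(\Omega^{-1}),\qquad
\mathrm{Im}\,\lambda_{ab}=-\Omega(E_a-E_b)+O(1),\qquad
\mathrm{Re}\,\lambda_{ab}=-\gamma_{ab}+O(\Omega^{-1}).
$$

Writing $\Gamma^\mu_{ca}=\langle c|\hat\Gamma_\mu|a\rangle$, we have

$$
2\gamma_{ab}=\sum_\mu\Big(|\Gamma^\mu_{aa}-\Gamma^\mu_{bb}|^2+\sum_{c\ne a}|\Gamma^\mu_{ca}|^2+\sum_{c\ne b}|\Gamma^\mu_{cb}|^2\Big),
$$

which is positive by W2.

By Eq. (12), every finite ensemble has a member with $|\langle a|\hat P_k|b\rangle|\ge c_1/D$ for some $a\ne b$. For large $\Omega$, the vector with components $z_j=\ell_{ab}(\hat P_j)$ is therefore nonzero. Applying $\ell_{ab}$ to Eq. (2) gives

$$
\lambda_{ab}z_k=\sum_j\kappa_{jk}(z_j-z_k)\qquad\text{for every }k,
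$$

so $\lambda_{ab}$ is an eigenvalue of the chain. Equation (13) and $\cot(\pi/K)\le K/\pi$ now give Eq. (3).

Together with R1, this shows that, for any integer $K_0$, a set of qutrit models of positive measure has $K_0<K<\infty$.

### 5.2 Upper bounds

#### 5.2.1 Quadratic growth suffices

Let $L\ge2D-2$. A state $\psi$ fails to be spanning exactly when some nonzero linear form annihilates $\psi$ and all the $\hat\Gamma_\mu\psi$. Up to scale, the pairs consisting of a vector and a form annihilating it have $2D-3$ complex parameters. Each pair imposes $L$ independent conditions on $\hat\Gamma$. Hence, for almost every $\hat\Gamma$, all states are spanning.

The vector $v_u(\hat P)+i\Omega[\hat H,\hat P]$ does not depend on $\Omega$. By compactness, there is $r$, independent of $\Omega$, such that the controls $|u|\le r$ give this vector any tangent value of norm at most the diameter of the manifold of pure states.

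The matrices $\mathcal J_u\hat P$ with $|u|\le r$ are positive definite and form a compact set. By P1 and P2, an $\epsilon$-neighbourhood of this set lies in the cone of a finite set $\mathsf F_0$ of pure states. Neither $\epsilon$ nor $\mathsf F_0$ depends on $\Omega$.

For $\hat P\in\mathsf F_0$, let $\hat R(t)$, $0\le t\le1$, be a shortest geodesic from $\hat P$ to $e^{i\Omega\hat H}\hat Pe^{-i\Omega\hat H}$. Then

$$
\hat P(t)=e^{-i\Omega\hat Ht}\hat R(t)\,e^{i\Omega\hat Ht}
$$

is a closed loop through $\hat P$. Its velocity is always $v_u$ for some $|u|\le r$, and its second derivative is $O(\Omega^2)$.

Sample these loops with step $h$. Equation (9) holds with an error $O(\Omega^2h)$ in the bracket, which is below $\epsilon$ once there are $O(\Omega^2)$ samples per loop. Thus $K=O(\Omega^2)$.

#### 5.2.2 Linear growth is attained

Let $L\ge D^2-1$, so that the depolarizing dissipator $\mathcal D_0\hat X=\mathrm{Tr}[\hat X]\,\mathbb 1/D-\hat X$ is allowed. For $N$ a multiple of four, let $\mathsf F_N$ consist of the energy eigenstates and the states

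$$
\big(|a\rangle+e^{2\pi im/N}|b\rangle\big)/\sqrt2,\qquad a<b,\quad 0\le m<N .
$$

The projectors in $\mathsf F_4\subset\mathsf F_N$ span the Hermitian matrices, and their sum is proportional to $\mathbb 1$. Hence $\mathrm{cone}\,\mathsf F_4$ contains a ball of some radius $2\epsilon$ about $\mathbb 1/D$.

Suppose that $\|(\mathcal D-\mathcal D_0)\hat P\|<\epsilon$ for all pure states, which is an open condition. The Hamiltonian fixes the eigenstates and rotates the circle containing each polygon. For $\hat P\in\mathsf F_N$ we therefore have

$$
-i\Omega[\hat H,\hat P]=\kappa\,(\hat P'-\hat P)+O(\Omega/N),
$$

where $\hat P'$ is the next vertex and $\kappa=N\Omega|E_a-E_b|/2\pi$, or $\kappa=0$ for an eigenstate. It follows that

$$
\mathcal L\hat P\in\kappa\hat P'+\big[\mathbb 1/D+(\mathcal D-\mathcal D_0)\hat P+O(\Omega/N)\big]+\mathbb R\hat P .
$$

The bracket lies in $\mathrm{cone}\,\mathsf F_4$ once $N$ exceeds a constant times $\Omega$. By Eq. (6), $K\le D+ND(D-1)/2=O(\Omega)$. This completes the proof of R3, and shows that the exponent in Eq. (3) is optimal.

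### 5.3 The smallest generic ensemble

Liouvillians belong to the real vector space of linear maps from Hermitian to traceless Hermitian matrices. Such a map is a Liouvillian exactly when its $(D^2-1)\times(D^2-1)$ Kossakowski matrix is positive semidefinite [15]. Liouvillians thus have nonempty interior in this space, and all of them occur when $L\ge D^2-1$. Since $\mathcal L$ is a real polynomial function of $(\hat H,\hat\Gamma)$, almost every model then avoids any given proper algebraic set of maps.

#### 5.3.1 The lower bound

The real span $W$ of the projectors of a finite ensemble is invariant under $\mathcal L$ (compare Ref. [8]). It contains a pure state, and its dimension $m$ is at most the size of the ensemble.

The $m$-dimensional spaces containing a pure state depend on at most $2D-2+(m-1)(D^2-m)$ real parameters. For each of them, $\mathcal LW\subset W$ imposes $m(D^2-m)$ independent linear conditions. The maps admitting such a space therefore form a semialgebraic set of codimension at least

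$$
(D-1)^2+1-m .
$$

For $m\le(D-1)^2$, this set is contained in a proper algebraic set. Hence $K\ge K_*:=(D-1)^2+1$ for almost every model.

#### 5.3.2 An open set with equality

Choose pure states $\hat P_1,\dots,\hat P_{K_*}$ such that, for each $k$, the $(D-1)^2$ matrices $\hat Q_k\hat P_j\hat Q_k$ with $j\ne k$ form a basis of the Hermitian matrices on $\psi_k^\perp$. For each $k$ this is a nonempty Zariski-open condition, so all the conditions can be met at once.

The $\hat P_k$ are then linearly independent, and their mean $\hat\rho_*$ is positive definite. Let $W$ be their span, and $T_k$ the tangent space to the pure states at $\hat P_k$. The kernel of $\hat X\mapsto\hat Q_k\hat X\hat Q_k$ is $T_k\oplus\mathbb R\hat P_k$, so $W$ is complementary to every $T_k$.

Let $\Pi$ be the projection onto $T_1$ along $W$, and set

$$
\mathcal L_\epsilon\hat X=\hat\rho_*\mathrm{Tr}[\hat X]-\hat X-\epsilon\,\Pi\hat X .
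$$

At $\epsilon=0$ the Kossakowski matrix is positive definite, because the first term has Choi matrix $\hat\rho_*\otimes\mathbb 1>0$. Thus $\mathcal L_\epsilon$ is an interior Liouvillian for small $\epsilon>0$. It satisfies Eq. (2) with all rates equal to $1/K_*$.

The eigenvalues of $\mathcal L_\epsilon$ are $0$ and $-1$ on $W$, and $-1-\epsilon$ on $T_1$. Because these spectra are separated, every nearby Liouvillian has an invariant subspace $W'$ close to $W$.

Since $W$ is complementary to $T_k$, the implicit function theorem gives a pure state $\hat P_k'\in W'$ close to each $\hat P_k$. These states form a basis of $W'$. In this basis the off-diagonal entries of the Liouvillian are close to $1/K_*$, and hence positive. The $\hat P_k'$ therefore satisfy Eq. (6).

Thus $K\le K_*$ on an open set. Removing the algebraic set of Sec. 5.3.1 leaves a nonempty open set on which $K=K_*$, and proves R4.

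### 5.4 What remains open

For $D/2-1<L\le D-2$, we have shown that $K=\infty$ on open sets, but not that this holds for almost every model. For $L\ge2D-2$, the generic growth of $K$ lies between $\Omega$ and $\Omega^2$, and we do not know whether it can be faster than linear.

## A Genericity of the hypotheses

Let $D\ge3$ and $L\ge D-1$. We use the fact that the projection of an algebraic set along a complex projective factor is algebraic.

### A.1 Hypothesis H1

The statement that $V(\psi)$ contains no spanning vector is a system of polynomial equations in $(\psi,\hat\Gamma)$, homogeneous in $\psi$. The jump operators violating H1 therefore form an algebraic set. To show that it is proper, one example satisfying H1 is enough.

Take

$$
\hat\Gamma_\mu=|0\rangle\langle\mu|+|\mu\rangle\langle0|,\qquad\mu=1,\dots,D-1,
$$

and set any further jump operators to zero. For $\psi=(a,x)\in\mathbb C\oplus\mathbb C^{D-1}$,

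$$
\det[\psi,\hat\Gamma_1\psi,\dots,\hat\Gamma_{D-1}\psi]=a^{D-2}(a^2-x^{\rm T}x).
$$

The elements of $V(\psi)$ are $(a',x')=(ta+s^{\rm T}x,\ tx+as)$, with $t\in\mathbb C$ and $s\in\mathbb C^{D-1}$. For $\psi\ne0$, $a'$ is a nonzero polynomial in $(t,s)$. At $t=0$,

$$
a'^2-x'^{\rm T}x'=s^{\rm T}(xx^{\rm T}-a^2\mathbb 1)\,s .
$$

This vanishes identically only if $xx^{\rm T}=a^2\mathbb 1$. Since $D-1\ge2$, comparing ranks forces $a=0$ and then $x=0$.

Both factors of the determinant at $(a',x')$ are thus nonzero polynomials in $(t,s)$. Some element of $V(\psi)$ is therefore spanning.

### A.2 Hypothesis H2

Fix $\hat\Gamma$ satisfying H1. The matrices $\hat G$ having an eigenvector in $\mathsf Z$ form an algebraic set. It is proper, because one can choose a basis of spanning vectors and assign distinct eigenvalues to them. By the argument of P3, all eigenvectors of $\hat G$ are spanning for almost every $\hat H$.

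Almost every complex matrix has simple eigenvalues with distinct real parts. Moreover, $(\hat H,\hat\Gamma)\mapsto\hat G$ is a submersion wherever $\hat\Gamma_1$ is invertible: varying $\hat H$ gives every anti-Hermitian direction, and varying $\hat\Gamma_1$ gives every Hermitian one. Preimages of null sets under a submersion are null, so H2 holds for almost every model.
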